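\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\one{{\mathbf 1}}

\title{Species tree estimation under coalescence and duplication:\\ sharp sample complexity of quartet and copy-number methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many gene trees the quartet method ASTRAL-one needs under a joint model of gene duplication, loss and coalescence, up to universal constants and a factor logarithmic in the number of species. One formula covers the subcritical, critical and supercritical regimes, sharpening an upper bound of Hill, Legried and Roch. We also give a method based on copy numbers whose sample complexity does not grow with the depth of the tree in the supercritical regime. For fixed, distinct, positive rates it is optimal among all methods that use gene tree topologies. These optimality results assume that coalescence is enforced on each daughter edge separately. When it is enforced by conditioning the whole gene tree at once, we show that ASTRAL-one can be inconsistent.
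\end{abstract}

\section{Introduction}

The history of a set of species is usually inferred from the histories of their genes, which need not agree with it or with one another~\cite{Mad}. Two of the main causes are incomplete lineage sorting (ILS), modeled by a coalescent running backward in time, and gene duplication and loss (GDL), modeled by a branching process running forward in time. A basic statistical question is how many gene trees are needed to recover the species tree with high probability.

For ILS alone the question is well understood. On any four species, the likeliest unrooted gene tree is the one displayed by the species tree~\cite{ADR}, and ASTRAL~\cite{ASTRAL} is built on this fact. With $n$ species and shortest branch $f$, order $f^{-2}\log n$ gene trees are sufficient for ASTRAL and, in the worst case, necessary~\cite{SRM}.

For GDL alone~\cite{ALS}, Legried, Molloy, Warnow and Roch~\cite{LMWR} proved that the quartet property persists when one gene copy is sampled at random from each species. The resulting method is called ASTRAL-one. Rooted topologies under this sampling scheme are studied in~\cite{Leg}. An older line of work estimates trees from gene content and copy numbers~\cite{HS,GZ}.

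The DLCoal model of Rasmussen and Kellis~\cite{RK} combines the two processes. Markin and Eulenstein~\cite{ME} studied the consistency of ASTRAL-one in this model. Hill, Legried and Roch~\cite{HLR} gave an upper bound on its sample complexity, which to our knowledge is still the best available. Their bound excludes equal duplication and loss rates, and it grows exponentially with the depth of the tree whichever rate is larger. They asked for matching upper and lower bounds. They also asked whether some other use of the gene trees avoids the exponential growth when duplications dominate.

In this paper we answer both questions. We find the worst-case sample complexity of ASTRAL-one for all rates and depths, and the exponential growth turns out to be real. A simple statistic of the copy numbers removes this growth when duplications dominate and halves its exponent when losses dominate. Along the way we find that the coalescent step of the model has two readings, and that ASTRAL-one is consistent under only one of them.

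Section~\ref{sec:background} gives the model, the methods and the results. Section~\ref{sec:gap} estimates the gap between quartet probabilities, and Section~\ref{sec:sample} proves the main theorem. Section~\ref{sec:counts} treats the copy-number method and its optimality. Section~\ref{sec:joint} contains the inconsistency example.

\section{Background and main results}\label{sec:background}

We write $\land$ and $\lor$ for minimum and maximum. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal positive constants unless stated otherwise. Statement numbers and constants quoted from~\cite{HLR} refer to its arXiv version.

\subsection{Problem and model}

The unknown is a rooted binary species tree $T$ on $n\ge4$ species, possibly with a stem edge above its first speciation. Lengths are in coalescent units. Every edge has length at least $f$, and every leaf is at depth $\Delta$ below the top of $T$. The data are $k$ independent gene tree topologies. Their leaves are labeled by species, with repetitions allowed.

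\paragraph{Model} A gene tree is generated in two steps.
\begin{enumerate}
\item \emph{Locus tree.} One copy starts at the top of $T$. Each copy duplicates at rate $\lambda\ge0$, is lost at rate $\mu\ge0$, and passes to both sides of a speciation. At a duplication, a fair coin labels one new edge the \emph{daughter} and the other the \emph{mother}. Lost copies are then pruned, and the labels are kept.
\item \emph{Gene tree.} One lineage starts at each leaf of the locus tree. Going up, each pair of lineages in the same edge coalesces at rate $1$, and this continues indefinitely above the top. Only one lineage may leave the top of a daughter edge.
\end{enumerate}
The last requirement can be imposed in two ways.

Under \emph{edgewise conditioning}, the coalescent on each daughter edge is conditioned, given the lineages entering that edge, to end with one lineage. Other edges are unconditioned. The jump chain of Kingman's coalescent is independent of its holding times~\cite{Kin}. The topology therefore has the same law if we run the unconditioned coalescent and, at the top of each daughter edge, merge the remaining lineages instantly according to the jump chain. We call this instant merger a \emph{bottleneck}.

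Under \emph{joint conditioning}, the coalescent on the entire locus tree is conditioned on all the requirements at once. This is the bounded multispecies coalescent of~\cite{RK}.

The description in~\cite{HLR} admits both readings. Theorem~\ref{thm:joint} shows that the main theorem of~\cite{HLR} can hold only under the first. \emph{We use edgewise conditioning unless stated otherwise.}

\paragraph{Species tree estimation methods}
\emph{ASTRAL-one} keeps one uniformly chosen copy from each species present in a gene tree. We consider its exact version, which returns an unrooted tree agreeing with the largest total number of quartets of the reduced gene trees.

The \emph{copy-number method} uses only the number $N_A$ of copies of each species $A$ in each gene tree. For an ordered triple of species, put
\begin{equation}\label{eq:Y}
Y_{ABC}=(N_B-N_C)\,(N_A-N_B\land N_C).
\end{equation}
Given an error level $\epsilon$, divide the genes into $\lceil 8\log(n^3/\epsilon)\rceil$ blocks of equal size, discarding any remainder. Call $ABC$ \emph{positive} if the sum of $Y_{ABC}$ is positive in more than half of the blocks. This is the median-of-means device; see~\cite{LM}. Declare the rooted triple $((A,B),C)$ if both $ABC$ and $BAC$ are positive. Since $Y_{ACB}=-Y_{ABC}$, at most one triple is declared on any three species. Output a rooted tree displaying the declared triples, which can be found in polynomial time when it exists~\cite{ASSU}. The method needs no knowledge of $\lambda$, $\mu$, $f$ or $\Delta$.

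\subsection{Statement of main results}

Let $r=\lambda-\mu$ and
\[
u_t=1+\mu\int_0^te^{-rs}\,ds,\qquad m_t=e^{rt}u_t=1+\lambda\int_0^te^{rs}\,ds .
\]
A single copy has descendants after time $t$ with probability $1/u_t$, and then has $m_t$ of them on average. Set
\[
u=u_\Delta,\qquad \alpha=1\lor e^{r\Delta},\qquad
\kappa=u_\Delta\land m_\Delta=1+(\lambda\land\mu)\int_0^\Delta e^{-|r|s}\,ds,
\]
and
\[
\Psi=\frac{u^4\alpha^2}{\big[(f\land1)/\kappa+(\lambda f\land1)\log(e\alpha)\big]^2}.
\]

\begin{theorem}[Main result: sharp sample complexity of ASTRAL-one]\label{thm:main}
There are universal constants $C_0,c_0>0$ such that the following hold for all $\lambda,\mu\ge0$ and $0<\epsilon\le1/8$.
\begin{itemize}
\item[(a)] If $k\ge C_0\Psi\log(n/\epsilon)$, then ASTRAL-one returns the unrooted species tree with probability at least $1-\epsilon$. This remains true if the leaves only have depth at most $\Delta$.
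\item[(b)] If $f\le c_0\min\{1,\Delta,1/(\lambda+\mu)\}$ and $k\le c_0\Psi\log(1/\epsilon)$, then there is a tree on four species on which ASTRAL-one errs with probability greater than $\epsilon$.
\end{itemize}
\end{theorem}

To compare with~\cite[Theorem 1]{HLR}, let $\lambda\ne\mu$ and $\rho=1-\frac\lambda\mu\land\frac\mu\lambda$. The proof given there bounds the coefficient of $(f\land1)^{-2}\log(n/\epsilon)$ by a constant times $\rho^{-28}e^{28|r|\Delta}$ for $r<0$, and $\rho^{-28}e^{6r\Delta}$ for $r>0$. Since $\kappa\le1/\rho$, part (a) gives at most $\rho^{-6}e^{4|r|\Delta}$ and $\rho^{-6}e^{2r\Delta}$ respectively. It also stays finite as $\rho\to0$.

The next two theorems describe what other methods can achieve.

\begin{theorem}[Sample complexity of the copy-number method]\label{thm:counts}
Let $\lambda+\mu>0$ and $0<\epsilon\le 1/8$. Under either conditioning, the copy-number method returns the rooted species tree with probability at least $1-\epsilon$ if
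\[
k\ge C_1\,\frac{\kappa u^2}{[(\lambda+\mu)f\land1]^2}\,\log\frac n\epsilon,
\]
where $C_1$ is a universal constant.
\end{theorem}

\begin{theorem}[Lower bound for all methods]\label{thm:minimax}
Fix $\lambda\ge0$ and $\mu>0$. There is $c_1=c_1(\lambda,\mu)>0$ with the following property. Let $\Delta\ge3$, $f\le c_1$, $0<\epsilon\le1/8$ and $k\le c_1u^2f^{-2}\log(1/\epsilon)$. Then every estimator of the unrooted species tree from $k$ rooted gene tree topologies errs with probability greater than $\epsilon$ on some tree with four species.
\end{theorem}

For fixed $\lambda,\mu>0$, small $f$ and large $\Delta$, the worst-case order of $f^2k$ is therefore as follows. We omit the logarithmic factor and constants that depend on the rates.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $\lambda<\mu$ & $\lambda=\mu$ & $\lambda>\mu$\\\hline
Upper bound of \cite{HLR} & $e^{28|r|\Delta}$ & none & $e^{6r\Delta}$\\
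ASTRAL-one (sharp) & $e^{4|r|\Delta}$ & $\Delta^4$ & $e^{2r\Delta}/\Delta^2$\\
Best possible method & $e^{2|r|\Delta}$ & between $\Delta^2$ and $\Delta^3$ & $1$
\end{tabular}
\end{center}

Finally, Theorem~\ref{thm:main}(a) has no analogue under the other reading of the model.

\begin{theorem}[Inconsistency under joint conditioning]\label{thm:joint}
There are rates $\lambda,\mu>0$ and a tree on five species such that, under joint conditioning, almost surely ASTRAL-one returns a wrong tree for all large $k$.
\end{theorem}

The cause is that, under joint conditioning, unsampled lineages change the law of the sampled ones. This effect is not accounted for in the reduction to four species in~\cite{ME}, or in the exchange of two lineages in~\cite[Lemma 11]{HLR}. Our example is perturbative, and we make no claim about the size of the effect in practice.

\section{First step: the gap between quartet probabilities}\label{sec:gap}

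Fix four species, named so that $T$ displays either $((A,B),(C,D))$, the \emph{balanced} case, or $(((A,B),C),D)$, the \emph{caterpillar} case. Let $R$ be the most recent common ancestor of $A,B,C$. Let $t$ be its depth and $I$ the number of copies there. The \emph{$AB$ path} runs from $R$ down to the most recent common ancestor of $A$ and $B$. Its length is at least $f$.

Let $\cS$ be the event that all four species have a copy. On $\cS$, let $a,b,c,d$ be the sampled copies. Let $Q_1,Q_2,Q_3\subset\cS$ be the events that their gene quartet is $ab|cd$, $ac|bd$, $ad|bc$. Put
\[
\sigma=\P[\cS],\qquad g=\P[Q_1]-\P[Q_2].
\]
Exchanging the names $A$ and $B$ turns any bound on $g$ into the same bound for $\P[Q_1]-\P[Q_3]$.

\begin{prop}[Quartet gap]\label{prop:gap}
In both cases,
\[
g\ge\frac1{64}\,\E\left[\frac{1-e^{-f}}{I^2}+\frac{1-e^{-\lambda f}}{I}\,;\ \cS\right].
\]
\end{prop}

Conditioning on $I$ is the approach of~\cite{LMWR,HLR}, and the estimate in~\cite{HLR} is of order $(f\land1)I^{-3}$. The improvement comes from conditioning on the copy numbers everywhere in $T$, which leads to an exact formula.

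\subsection{Reduction to marks on the locus tree}

Place \emph{marks} on the locus tree at the points of a Poisson process of rate $1$, and also at the top of every daughter edge. Say that $ab|cd$ is \emph{forced} if the sampled copies below some mark are exactly $\{a,b\}$ or exactly $\{c,d\}$. Define this likewise for $ac|bd$, and let
\[
X=\one\{ab|cd\text{ is forced}\}-\one\{ac|bd\text{ is forced}\}.
\]

\begin{lemma}\label{lem:marks}
We have $g=\E[X;\cS]$.
\end{lemma}
\begin{proof}
Fix the locus tree and the sample. The points with exactly two sampled copies below them form the \emph{internal path} of the locus quartet. Two sampled lineages coalesce on this path with probability $1$ if it contains the top of a daughter edge, and with probability $1-e^{-\text{length}}$ otherwise. This is exactly the probability that the path carries a mark.

If such a coalescence occurs, the gene quartet equals the locus quartet. If not, at least three sampled lineages enter one edge while still distinct. They are exchangeable from then on, so the three quartet topologies are equally likely.
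\end{proof}

\subsection{Ancestry given the copy numbers}

Let $\cZ$ record the number of copies at every point of $T$, and condition on a value of $\cZ$ in $\cS$. Each duplication or loss then affects a uniformly chosen copy. If the copies are numbered at random, the ancestors of the sample move up $T$ as follows.
\begin{itemize}
\item At a duplication that brings the number of copies to $j$, the mother and daughter are a uniform ordered pair among the $j$ copies.
\item At a loss, no ancestors merge.
\item At a speciation, the ancestors arriving from the two sides are placed independently and uniformly.
\end{itemize}
Given $\cZ$, let $x$ be the probability that $a$ and $b$ have the same ancestor at $R$. Let $y$ be the probability that some mark on the $AB$ path lies above both of them. Let
\[
\Pi=\prod(1-j^{-2}),
\]
where the product runs over the duplications and losses on the $AB$ path, and $j$ is the number of copies just after the event. The next identity refines the inequality $x\ge1/I$ of~\cite[Lemma 1]{LMWR}.

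\begin{lemma}\label{lem:pair}
We have $1-x=(1-1/I)\Pi$. The same identity holds at any point of the path, using the number of copies at that point and the events below it.
\end{lemma}
\begin{proof}
The identity holds at the bottom of the path, where the two ancestors are independent and uniform. Moving up across a duplication from $j-1$ to $j$ copies multiplies $1-x$ by $1-\binom j2^{-1}$. Moving up across a loss from $j+1$ to $j$ copies leaves it unchanged. It remains to note that
\[
\Big(1-\frac1j\Big)\Big(1-\frac2{j(j-1)}\Big)=\Big(1-\frac1{j-1}\Big)\Big(1-\frac1{j^2}\Big),
\qquad
1-\frac1j=\Big(1-\frac1{j+1}\Big)\Big(1-\frac1{j^2}\Big).\qedhere
\]
\end{proof}

\subsection{Caterpillar case}

Let $X^+$ be $X$ computed from the marks above $R$ only. Given $\cZ$, let $G$ be the mean of $X^+$ when $a$ and $b$ have the same ancestor at $R$.

\begin{lemma}\label{lem:cat}
In the caterpillar case,
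\[
\E[X\mid\cZ]=(1-\Pi)G+y(1-G),\qquad \tfrac12(1-1/I)\le G\le1-1/I .
\]
\end{lemma}
\begin{proof}
Let $G'$ be the mean of $X^+$ when the two ancestors differ. A mark on the $AB$ path above both $a$ and $b$ gives $X=1$. Without such a mark, $X=X^+$. Hence
\[
\E[X\mid\cZ]=y+(x-y)G+(1-x)G'.
\]
If the ancestors of $a$ and $b$ at $R$ were independent and uniform, those of $a,b,c$ would be exchangeable. Exchanging $b$ and $c$ changes the sign of $X^+$, so $G/I+(1-1/I)G'=0$. By Lemma~\ref{lem:pair}, $(1-x)G'=-\Pi G/I$ and $x-\Pi/I=1-\Pi$. The formula follows.

Suppose now that $a$ and $b$ share an ancestor at $R$, so that $X^+\ge0$. With probability $1/I$ it is also the ancestor of $c$, and then $X^+=0$. Otherwise, follow the $ab$ line and the $c$ line upward. There are two possibilities.
\begin{itemize}
\item They meet before the $d$ line meets either. They meet at a duplication, and with probability $1/2$ the $ab$ line is the daughter. This forces $ab|cd$.
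\item The $d$ line meets one of them first. By symmetry this is the $c$ line with probability $1/2$. The $ab$ and $cd$ lines then meet at a duplication, and one of them is the daughter. This forces $ab|cd$.\qedhere
\end{itemize}
\end{proof}

\subsection{Balanced case}

\begin{lemma}\label{lem:bal}
In the balanced case, and also in the caterpillar case,
\[
\E[X\mid\cZ]\ge\tfrac12(1-1/I)(1-\Pi)+y/I .
\]
\end{lemma}
\begin{proof}
The caterpillar case follows from Lemma~\ref{lem:cat}. In the balanced case, discard the marks on the $CD$ path, which can only decrease $X$. By Lemma~\ref{lem:pair} applied to that path, the law of the ancestors of $c$ and $d$ at $R$ is a mixture of two laws. Under the first they are independent and uniform, and the proof of Lemma~\ref{lem:cat} applies unchanged.

Under the second they are equal and uniform, so $X^+\ge0$. If $a$ and $b$ also share an ancestor, then $X^+=1$ whenever it differs from that of $c$ and $d$, as in the second possibility above. The mean of $X$ is thus at least $y+(x-y)(1-1/I)=x(1-1/I)+y/I$. Finally, $x\ge1-\Pi$.
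\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Let $M$ be the number of duplications and losses on the $AB$ path. We apply Lemma~\ref{lem:bal} in three cases.
\begin{itemize}
\item If $M=0$, then $y\ge(1-e^{-f})/I$, so $\E[X\mid\cZ]\ge(1-e^{-f})/I^2$.
\item If $M\ge1$ and $I=1$, the first event is a duplication. By Lemma~\ref{lem:pair}, both $a$ and $b$ descend from its daughter with probability at least $1/4$. So $\E[X\mid\cZ]\ge1/4$.
\item If $M\ge1$ and $I\ge2$, the first $M\land I$ events have $j\le2I$. So $1-\Pi\ge(M\land I)/(8I^2)$ and $\E[X\mid\cZ]\ge(M\land I)/(32I^2)$.
\end{itemize}
In every case,
\begin{equation}\label{eq:M}
\E[X\mid\cZ]\ge\frac{1-e^{-f}+M\land I}{64I^2}.
\end{equation}

Given $\cS$ and $I=i$, the number of copies along the path is a Doob transform of the birth--death chain. From state $z$ it moves up and down at rates
\begin{equation}\label{eq:doob}
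\lambda z\,h(z+1)/h(z)\qquad\text{and}\qquad \mu z\,h(z-1)/h(z).
\end{equation}
Here $h(z)$ is the probability that $z$ copies at the current point leave descendants in both $A$ and $B$, which is nondecreasing in $z$. After $l<i$ events there are at least $i-l$ copies, so the next event occurs at rate at least $\lambda(i-l)$. Thus $M\land i$ dominates a binomial variable with parameters $i$ and $1-e^{-\lambda f}$. Taking expectations in~\eqref{eq:M} and using Lemma~\ref{lem:marks} completes the proof.\qed

\section{Proof of the sample complexity bounds for ASTRAL-one}\label{sec:sample}

\subsection{Bounds on branching process quantities}

Let $Z_t$ be the number of descendants of one copy after time $t$, and put $\theta_t=1-1/m_t$. Kendall's formula~\cite{Ken} reads
\begin{equation}\label{eq:kendall}
\P[Z_t=i]=\frac{\theta_t^{i-1}}{u_tm_t}\quad(i\ge1),\qquad\text{whence}\qquad \E Z_t^j\le j!\,\frac{m_t^j}{u_t}=j!\,e^{jrt}u_t^{j-1}.
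\end{equation}
Both $u_t$ and $m_t$ are nondecreasing in $t$. Directly from their definitions,
\begin{equation}\label{eq:elem}
\theta_t\le\lambda t,\qquad \mu\theta_t\le\lambda,\qquad\text{and}\qquad (1-e^{-rt})\frac\lambda r\le u_t\le\frac\lambda r\quad\text{if }r>0 .
\end{equation}

\begin{lemma}\label{lem:assoc}
Fix a point of $T$. For a set $U$ of species below it, let $h_U(z)$ be the probability that $z$ copies at that point leave descendants in every species of $U$. Then $h_U$ is nondecreasing, $h_{U\cup U'}\ge h_Uh_{U'}$, and $h_U(i)\le\lceil i/j\rceil^{|U|}h_U(j)$ for $i\ge j\ge1$.
\end{lemma}
\begin{proof}
Monotonicity is clear. The second claim holds at a leaf. It passes up through a speciation because the two sides are independent. It passes up along an edge because nondecreasing functions of one random variable are nonnegatively correlated.

For the third claim, take $\lceil i/j\rceil$ independent groups of $j$ copies. If together they reach all of $U$, then each species can be assigned to a group that reaches it. By the second claim, each assignment is realized with probability at most $h_U(j)$.
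\end{proof}

Part (a) of the next lemma is a form of the coalescent point process representation; see~\cite{LS}.

\begin{lemma}\label{lem:bridge}
Let $0\le s\le t$, $\tau=t-s$ and $\ell=[1-\theta_s(1-1/u_\tau)]^{-1}$. Condition on $Z_t=i\ge1$. Group the $i$ copies into families according to their ancestor at time $s$, and list the families in random order.
\begin{itemize}
\item[(a)] The family sizes are obtained from a row of $i$ items by cutting each of the $i-1$ gaps independently with probability $\beta=1-\theta_\tau/\theta_t$. Moreover $\beta\ge\theta_s\ell/(u_\tau m_\tau)$.
\item[(b)] Given that there are $K$ families, $Z_s+1$ is a sum of $K+1$ independent geometric variables on $\{1,2,\dots\}$ with mean $\ell$.
\end{itemize}
If $\theta_t=0$, only $i=1$ occurs and we set $\beta=0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:kendall}, the unconditional probability that $Z_s=z$ and the family sizes are a given sequence of $K$ numbers with sum $i$ is
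\[
\frac{\theta_s^{z-1}}{u_sm_s}\binom zK\Big(1-\frac1{u_\tau}\Big)^{z-K}\frac{\theta_\tau^{i-K}}{(u_\tau m_\tau)^K}.
\]
As a function of $z-K$ this is negative binomial, which gives (b). Its sum over $z$ is $\xi^{K-1}\theta_\tau^{i-K}$, with $\xi=\theta_s\ell/(u_\tau m_\tau)$, times a factor depending on neither $i$ nor $K$. So the cuts are independent with probability $\xi/(\xi+\theta_\tau)$. Summing over all sequences and comparing with~\eqref{eq:kendall} gives $\xi+\theta_\tau=\theta_t\le1$.
\end{proof}

In the caterpillar case, the survival of $D$ is correlated with $I$. Let $S$ be the most recent common ancestor of the four species, and let $s$ be its depth. Let $q\ge1/u$ be the probability that a copy at $S$ has a descendant in $D$. Put $\pi(i)=\P[N_D\ge1\mid I=i]$ and $\pi_*=1\land qm_s$.

\begin{lemma}\label{lem:out}
In the caterpillar case the following hold.
\begin{itemize}
\item[(a)] For $i\ge1$, $\pi(i)$ is nondecreasing, $\pi(i)/i$ is nonincreasing, and $\pi(i)\ge1/u$.
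\item[(b)] $\P[N_D\ge1\mid I\ge1]\le2\pi_*$.
\item[(c)] If $rt>1$, then $\pi(i)\gtrsim\pi_*$ for all $i\ge\lambda/r$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\Gamma$ be geometric with mean $\ell$. Put $\psi=\E(1-q)^\Gamma$ and $\psi_0=\E(1-q)^{\Gamma-1}$. By Lemma~\ref{lem:bridge},
\[
\pi(i)=1-\E[(1-q)^{Z_s}\mid Z_t=i]=1-\psi_0\psi\,[1-\beta(1-\psi)]^{i-1}.
\]
If $\psi=0$, then $\pi\equiv1$. Otherwise this is a concave nondecreasing function of $i\ge0$. It is nonnegative at $0$ because $1-\beta(1-\psi)\ge\psi$. Also $\pi(i)\ge q$, since $Z_s\ge1$.

(b) The ratio $\P[Z_t\ge1\mid Z_s=z]/z$ is nonincreasing in $z$. So, given $Z_t\ge1$, the law of $Z_s$ is dominated by its size-biased law, which has mean $2m_s-1$. Now take a union bound over the copies at $S$.

(c) We have $1-\psi=\ell q/(1+(\ell-1)q)\gtrsim1\land\ell q$. Hence
\[
\pi(i)\ge1-e^{-(1-\psi)(1+(i-1)\beta)}\gtrsim1\land q\ell\,(1+(i-1)\beta).
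\]
As $q\lambda/r\ge1$, it suffices to show that $\ell(1+(i-1)\beta)\gtrsim m_s\land(\lambda/r)$. Note that $\ell\ge\frac12(m_s\land u_\tau)$.

If $r\tau\ge1/2$, then $u_\tau\gtrsim\lambda/r$ by~\eqref{eq:elem}, and we are done. Otherwise $rs\ge1/2$. Then $m_s\ge u_s\gtrsim\lambda/r\ge u_\tau$, so $\ell\gtrsim u_\tau$. Also $m_s\ge1+\lambda s\ge3/2$, so $\theta_s\ge1/3$, and $m_\tau\le2u_\tau$. Lemma~\ref{lem:bridge}(a) gives $\beta\gtrsim1/u_\tau$. Therefore $\ell(1+(i-1)\beta)\ge\ell i\beta\gtrsim\lambda/r$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:snr}
For every quartet, $\sigma\ge u_t^2/u^4$ and $g^2/\sigma\gtrsim1/\Psi$. This holds whenever the leaves have depth at most $\Delta$.
\end{prop}
\begin{proof}
Let $w(i)=\P[\cS\mid I=i]$. It equals $h_{\{A,B,C,D\}}(i)$ in the balanced case and $\pi(i)h_{\{A,B,C\}}(i)$ in the caterpillar case, with $h$ taken at $R$. Put $v(i)=1-(1-1/u_{\Delta-t})^i$. By Lemmas~\ref{lem:assoc} and~\ref{lem:out}(a), $w$ is nondecreasing and
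\begin{equation}\label{eq:w}
w(i)\ge v(i)^3/u,\qquad w(i)\le(2i/j)^4w(j)\quad(i\ge j\ge1).
\end{equation}
The Markov property gives $\E v(I)=1/u$, so $\E[v(I)\mid I\ge1]=u_t/u$. By Jensen's inequality,
\[
\sigma\ge\frac1u\cdot\frac1{u_t}\Big(\frac{u_t}u\Big)^3=\frac{u_t^2}{u^4}.
\]
For the second claim, write $\gamma=f\land1$ and $\gamma_\lambda=\lambda f\land1$.

\emph{Case $rt\le1$.} Let $j=\lceil m_t\rceil$. By~\eqref{eq:w}, the monotonicity of $w$ and~\eqref{eq:kendall},
\[
\E[I\mid\cS]\le\frac{\E[Iw(I)\mid I\ge j]}{\E[w(I)\mid I\ge j]}\le\E\big[I(2I/j)^4\mid I\ge j\big]\lesssim m_t .
\]
Proposition~\ref{prop:gap} and Jensen's inequality give $g\gtrsim\sigma(\gamma/m_t^2+\gamma_\lambda/m_t)$. Thus
\[
\frac g{\sqrt\sigma}\gtrsim\frac{e^{-rt}}{u^2}\Big(\frac\gamma{m_t}+\gamma_\lambda\Big).
\]
In this case $e^{-rt}\ge1/e$ and $m_t\le e\kappa$. Since $\log(e\alpha)\le\alpha$, the right side is $\gtrsim\Psi^{-1/2}$.

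\emph{Case $rt>1$.} Now $\kappa=u\asymp u_t\asymp\lambda/r$ by~\eqref{eq:elem}. Set $\pi_*=1$ in the balanced case, so that $\pi_*\ge1/u$ in both cases. For $i\ge\lambda/r$ we have $v(i)\ge1-1/e$. Lemmas~\ref{lem:assoc} and~\ref{lem:out} then give
\[
w(i)\gtrsim\pi_*\quad(i\ge\lambda/r),\qquad \sigma\le2\pi_*/u_t .
\]
Moreover $m_t\ge(1-1/e)e^{rt}\lambda/r\ge e-1$, so $\theta_t^{i-1}\gtrsim1$ for $i\le3m_t$. By Proposition~\ref{prop:gap},
\[
g\gtrsim\frac{\pi_*}{u_tm_t}\sum_{\lambda/r\le i\le3m_t}\Big(\frac\gamma{i^2}+\frac{\gamma_\lambda}i\Big)
\gtrsim\frac{\pi_*}{u_tm_t}\Big(\frac\gamma\kappa+\gamma_\lambda(1+rt)\Big).
\]
Dividing by $\sqrt\sigma$ and using $\pi_*/u_t\ge u^{-2}$, we get
\[
\frac g{\sqrt\sigma}\gtrsim\frac{e^{-rt}}{u^2}\Big(\frac\gamma\kappa+\gamma_\lambda(1+rt)\Big).
\]
The right side decreases in $t$, and at $t=\Delta$ it equals $\Psi^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
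Write $p_i=\P[Q_i]$. By the Chernoff bound with the optimal parameter, the probability that $Q_2$ occurs at least as often as $Q_1$ among $k$ genes is at most
\[
\big[1-(\sqrt{p_1}-\sqrt{p_2})^2\big]^k\le\exp\big(-kg^2/(2\sigma)\big).
\]
The same argument applies to $Q_3$. Use Proposition~\ref{prop:snr} and a union bound over fewer than $n^4$ events. With probability at least $1-\epsilon$, the true topology is strictly the most frequent on every quartet. The true tree is then the unique maximizer of the score.
\end{proof}

\subsection{The matching lower bound}

We use the standard two-point bound; see~\cite[Chapter 2]{Tsy}. For discrete laws $P,P'$, let $H^2=\sum(\sqrt P-\sqrt{P'})^2$. The two error probabilities of any test based on $k$ samples sum to at least $\frac12(1-H^2/2)^{2k}$. Consequently, for $\epsilon\le1/8$,
\begin{equation}\label{eq:lecam}
H^2\le1\ \text{ and }\ 6kH^2<\log(1/\epsilon)\quad\Longrightarrow\quad\text{one of the two errors exceeds }\epsilon .
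\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a caterpillar with no stem, so that $D$ branches off at the top. Give the $AB$ path length exactly $f$, and place $R$ at depth
\[
t=\frac\Delta2\land\frac1{|r|}\quad\text{if }r\le0,\qquad t=\Delta-\Big(\frac\Delta2\land\frac1r\Big)\quad\text{if }r>0 .
\]
For small $c_0$ every edge has length at least $f$. We will show that $g^2/\sigma\lesssim1/\Psi$. Write $\E_i$ for expectation given $\cS$ and $I=i$.

\emph{Step 1: events on the $AB$ path.} Let $V=\sum j^{-2}$, summed over the events on the path, so that $1-\Pi\le V$. By Lemma~\ref{lem:assoc}, the rates~\eqref{eq:doob} are at most $4\lambda z$ and $\mu z\one\{z\ge2\}$. So $V$ grows at mean rate at most $4(\lambda+\mu\one\{z\ge2\})/z$, and $1/z$ has drift at most $2\mu/z$. Starting from one copy, the probability of any event is at most $4\lambda f$. As $(\lambda+\mu)f\le1$, these facts give
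\begin{equation}\label{eq:V}
\E_iV\lesssim f\,(\lambda+\mu\one\{i\ge2\})/i .
\end{equation}
The same bound holds for the remainder of the path, started from $i$ copies at any point.

Let $y'$ be the probability, given $\cZ$, that a daughter mark on the path lies above both $a$ and $b$. By Lemma~\ref{lem:pair}, a duplication to $j$ copies contributes at most $(1/j+V')/j$ to $y'$, where $V'$ is the part of $V$ below that duplication. By~\eqref{eq:V} and the strong Markov property, the conditional mean of $V'$ is $\lesssim1/j$. So $\E_iy'\lesssim\E_iV$. Since $y\le y'+fx$ and $x\le1/I+V$, Lemma~\ref{lem:cat} gives
\[
\E_iX\lesssim\E_iV+\frac fi\,\E_i[1-G].
\]

\emph{Step 2: ancestry above $R$.} Suppose that $a$ and $b$ share an ancestor at $R$. Let $\zeta$ be the height above $R$ at which their line meets that of $c$. A Poisson mark on their line below this height forces $ab|cd$, so $\E_i[1-G]\le\E_ie^{-\zeta}$.

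We have $\zeta=0$ with probability $1/i$. Two distinct copies lie in the same family of Lemma~\ref{lem:bridge} only if a given gap between them is uncut. So $0<\zeta\le\tau$ has probability at most $\theta_\tau/\theta_t\le\lambda\tau/\theta_t$. Integrating against $e^{-\tau}d\tau$ gives
\[
\E_i[1-G]\le\frac1i+\frac\lambda{\theta_t}\one\{i\ge2\}.
\]
Together with $\mu\le\lambda/\theta_t$, this yields
\begin{equation}\label{eq:EiX}
\E_iX\lesssim f\Big(\frac1{i^2}+\frac\lambda i+\frac{\lambda\one\{i\ge2\}}{\theta_t\,i}\Big).
\end{equation}

\emph{Step 3: summation over $i$.} Let $p=1/u_{\Delta-t}$. Given $I=i$, species $C$ has a copy with probability at most $ip$. Both $A$ and $B$ do with probability at most $\E[Z_f^2\mid Z_0=i]\,u_{\Delta-t-f}^{-2}\lesssim(ip)^2$. Species $D$ has a copy independently, with probability $1/u$. So $w(i)\lesssim(1\land ip)^3/u$.

Since $\P[I=i]/\theta_t=\P[I=i-1]$ for $i\ge2$, a shift of the index absorbs the last term of~\eqref{eq:EiX}. We obtain
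\begin{equation}\label{eq:gupper}
g\lesssim\frac fu\sum_{i\ge1}\P[I=i]\,(1\land ip)^3\Big(\frac1{i^2}+\frac\lambda i\Big).
\end{equation}
Recall also that $\sqrt\sigma\ge u_t/u^2$.

If $r\le0$, the choice of $t$ gives $p\asymp1/u$ and $m_t\asymp\kappa$. The sum in~\eqref{eq:gupper} is at most $p^3\,\E[I+\lambda I^2]\lesssim p^3(m_t+\lambda m_t^2)/u_t$. Using $m_t\le u_t$, we get
\[
g/\sqrt\sigma\lesssim fu^{-2}(1/\kappa+\lambda)=\Psi^{-1/2}.
\]
If $r>0$, the choice of $t$ gives $1/p\asymp u_t\asymp u=\kappa$ and $m_t\asymp\alpha u$. Split the sum at $i=1/p$ and use~\eqref{eq:kendall}. The sum is $\lesssim(u_tm_t)^{-1}(p+\lambda\log(e\alpha))$, and again $g/\sqrt\sigma\lesssim\Psi^{-1/2}$.

\emph{Step 4: testing.} From each gene, ASTRAL-one uses only which of $Q_1,Q_2,Q_3,\cS^c$ occurs. Exchanging the labels $B$ and $C$ changes the unrooted species tree and swaps $p_1=\P[Q_1]$ with $p_2=\P[Q_2]$. Since $p_1\ge\sigma/3$, the two laws satisfy
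\[
H^2=2(\sqrt{p_1}-\sqrt{p_2})^2\le6g^2/\sigma\lesssim1/\Psi .
\]
As $1/\Psi\le(f+\lambda f)^2\le4c_0^2$, we can apply~\eqref{eq:lecam} when $c_0$ is small.
\end{proof}

\section{The copy-number method and its optimality}\label{sec:counts}

\subsection{Proof of Theorem~\ref{thm:counts}}

Copy numbers depend only on the locus tree, so the conditioning plays no role. Let $T$ display $((A,B),C)$, with the two speciations at depths $t$ and $t'\ge t+f$. Write $Y=Y_{ABC}$ and $\nu=(\lambda+\mu)f\land1$. We claim that
\begin{equation}\label{eq:ratio}
\E Y>0\qquad\text{and}\qquad \E Y^2\lesssim\frac{\kappa u^2}{\nu^2}(\E Y)^2 .
\end{equation}

\paragraph{The mean} The pair $(N_B,N_C)$ is exchangeable, so $\E Y=\E[N_AN_B]-\E[N_AN_C]$. For two species that split at depth $s$, the mean of the product of their copy numbers is $e^{2r(\Delta-s)}\E Z_s^2=e^{2r\Delta}(2u_s-e^{-rs})$. Hence
\begin{equation}\label{eq:mean}
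\E Y=e^{2r\Delta}(\lambda+\mu)\int_t^{t'}e^{-rs}\,ds\ge\frac\nu2\,e^{2r\Delta}\,(e^{-rt}\lor e^{-rt'}).
\end{equation}

\paragraph{The second moment for $r>0$} We use
\[
|Y|\le|N_B-N_C|\,\big(|N_A-N_B|\lor|N_A-N_C|\big).
\]
Let $\tau=\Delta-t$. Given $Z_t=z$, each of the three counts is a sum of $z$ independent copies of $Z_\tau$. The counts therefore have the same conditional mean, and their fourth central moment is $\lesssim z\,\E Z_\tau^4+z^2(\E Z_\tau^2)^2$. By~\eqref{eq:kendall} and $\kappa=u$,
\[
\E Y^2\lesssim e^{rt+4r\tau}u_\tau^3+e^{2rt+4r\tau}u_tu_\tau^2\lesssim e^{4r\Delta-2rt}\kappa u^2 .
\]

\paragraph{The second moment for $r\le0$} Here we use $|Y|\le N_AN_B+N_AN_C+N_BN_C$. Consider two of the species, splitting at depth $s\le t'$, and let $\tau=\Delta-s$. By~\eqref{eq:kendall}, the second moment of the product of their counts is
\[
\lesssim\E Z_s^2\,(\E Z_\tau^2)^2+\E Z_s^4\,e^{4r\tau}\lesssim e^{4r\Delta-2rs}\,(u_su_\tau^2+u_sm_s^2).
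\]
Now $m_s\le\kappa\le u$ and $u_su_\tau=m_sm_\tau e^{|r|\Delta}\le\kappa u$. So $\E Y^2\lesssim e^{4r\Delta-2rt'}\kappa u^2$.

\medskip
In both cases~\eqref{eq:mean} gives~\eqref{eq:ratio}. By Chebyshev's inequality, a block of at least $4\,\E Y^2/(\E Y)^2$ genes has a positive sum with probability at least $3/4$. By Hoeffding's inequality, $ABC$ then fails to be positive with probability at most $\epsilon/n^3$. The same holds for $BAC$. A union bound shows that, with probability at least $1-\epsilon$, exactly the triples of $T$ are declared. These determine $T$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

In this subsection implied constants may depend on $\lambda$ and $\mu$. Let $T_1$ be the tree $((A,B),(C,D))$ with a stem of length $1$, two internal edges of length $f$, and pendant edges of length $\tau=\Delta-1-f\ge1$. Obtain $T_2$ by exchanging $B$ and $C$. Obtain $T_0$ by contracting the two internal edges. Let $P_i$ be the law of the rooted gene tree topology under $T_i$. Put $p=1/u_\tau$. Then $p\asymp1/u$, and $1-p\gtrsim1$ because $\mu>0$.

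Let $\mathcal G$ be the set of topologies involving at least two species. Outside $\mathcal G$ we have $P_1=P_2$, because the symmetries of $T_1$ act transitively on its leaves. By~\eqref{eq:lecam}, symmetry and the triangle inequality, it is enough to prove
\begin{equation}\label{eq:hell}
\sum_{\mathsf t\in\mathcal G}\big(\sqrt{P_1(\mathsf t)}-\sqrt{P_0(\mathsf t)}\big)^2\lesssim f^2p^2 .
\end{equation}
The idea is that any single event on a short edge can be imitated in $T_0$. We use the bottleneck description of the model. An \emph{event} is a duplication, a loss, or a coalescence outside a bottleneck.

\paragraph{Forests} Each copy entering a pendant edge returns a \emph{forest}, namely the topologies below the lineages that leave the top of the edge, listed in random order. These forests are independent, and each is nonempty with probability $p$. The number $F$ of trees in a forest satisfies
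\begin{equation}\label{eq:F}
\E F^4\lesssim p .
\end{equation}
To see this, let $L_1-1$ be the number of duplications in the top unit of length of the edge. Given the locus tree in that unit, the forest is nonempty with probability at most $L_1/u_{\tau-1}\lesssim L_1p$. Follow the original copy along its mother edges. Each duplication adds at most one lineage to it. So $F$ is at most $L_1$ plus the number of lineages left after unit time in a Kingman coalescent. The latter has moments bounded uniformly in the initial number of lineages. Hence $\E F^4\lesssim p\,\E L_1^5\lesssim p$.

\paragraph{Records} A \emph{record} under $T_0$ consists of the following data:
\begin{itemize}
\item the events in the stem, in order from top to bottom, with the copies and lineages involved but without times;
\item all the forests;
\item the outcomes of the bottlenecks in the stem and of the coalescent above the top.
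\end{itemize}
Copies are named in order of birth, with the mother keeping her name. A record determines the gene tree topology. If it has $j$ events, its probability is $W\,J(\omega_0,\dots,\omega_j)$, where
\[
J(\omega_0,\dots,\omega_j)=\int_{s_0+\dots+s_j=1,\ s_i\ge0}e^{-\sum_i\omega_is_i}\,ds_1\cdots ds_j .
\]
Here $W$ is the product of the rates of the events ($\lambda$, $\mu$ or $1$) and the probabilities of the listed forests and outcomes. The number $\omega_i$ is the total rate in the $i$th interval: $\lambda+\mu$ for each copy, plus $1$ for each pair of lineages in the same copy. Integrating out the length of one extra interval and rescaling the others gives
\begin{equation}\label{eq:J}
J(\omega_0,\dots,\omega_j,\omega)\ge J(\omega_0,\dots,\omega_j)\int_0^1e^{-\omega s}(1-s)^j\,ds\gtrsim\frac{J(\omega_0,\dots,\omega_j)}{1+j+\omega}.
\end{equation}
Let $L-1$ be the number of duplications above the pendant edges. Let $K$ be $L$ plus the total number of trees in the forests. Then $j\le2K$, and all total rates are $\lesssim K^2$.

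\paragraph{At most one event on the short edges} Write $P_1=P^{(0)}+P^{(1)}+P^{(2)}$ according to whether the two internal edges together carry no event, one event, or more. Let $\E_0$ denote expectation under $T_0$.

With no event, the records are those of $T_0$, and each probability is multiplied by $e^{-f\omega}$ for some $\omega\lesssim K^2$. So $0\le P_0(\mathsf t)-P^{(0)}(\mathsf t)\lesssim f\,\E_0[K^2;\mathsf t]$.

With one event, add that event and any resulting bottleneck to the record. Its probability is then at most $fWJ$, where $W$ includes the new factors and $J$ involves only the stem. We map it to a $T_0$ record with the same gene tree as follows.
\begin{itemize}
\item A coalescence is moved to the bottom of the stem.
\item A duplication is moved to the bottom of the stem. The new copy receives empty forests in the two species on the other side of the tree.
\item A loss is deleted. The copy receives empty forests in the two species below the loss.
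\end{itemize}
In each case $W$ changes by a factor $\asymp1$, since $1-p\gtrsim1$ and $\mu>0$. A move divides $J$ by at most $O(K^2)$, by~\eqref{eq:J}, and each $T_0$ record arises from $O(1)$ moves. A deletion leaves $J$ unchanged, and each $T_0$ record arises from $O(K)$ deletions. Hence $P^{(1)}(\mathsf t)\lesssim f\,\E_0[K^2;\mathsf t]$.

Combining the two estimates and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pointwise}
\big(\sqrt{P_1(\mathsf t)}-\sqrt{P_0(\mathsf t)}\big)^2
\lesssim P^{(2)}(\mathsf t)+\frac{f^2\,\E_0[K^2;\mathsf t]^2}{P_0(\mathsf t)}
\le P^{(2)}(\mathsf t)+f^2\,\E_0[K^4;\mathsf t].
\end{equation}

\paragraph{Summation} Condition on the locus tree above the pendant edges, under either $T_0$ or $T_1$. There are at most $4L$ forests, and on $\mathcal G$ at least two of them are nonempty. By independence and~\eqref{eq:F}, the conditional mean of $K^4\one_{\mathcal G}$ is $\lesssim L^9p^2$. In particular, $\E_0[K^4;\mathcal G]\lesssim p^2$.

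Under $T_1$, let $N$ count the duplications and losses on the internal edges. Comparison with a Yule process of rate $\lambda+\mu$ gives $\E[L^9;N\ge j]\lesssim f^j$ for $j=0,1,2$. Given the forests as well, the number of coalescence events on the internal edges is dominated by a Poisson variable of mean $fK^2$. Thus
\[
P^{(2)}(\mathcal G)\le\E\big[\one\{N\ge2\}+fK^2\one\{N\ge1\}+f^2K^4\,;\ \mathcal G\big]\lesssim f^2p^2 .
\]
Summing~\eqref{eq:pointwise} over $\mathcal G$ proves~\eqref{eq:hell}.\qed

\section{Proof of inconsistency under joint conditioning}\label{sec:joint}

We find a tree with a trifurcation on which one quartet topology is strictly favored. We then resolve the trifurcation the other way.

Take $\mu=2$. The tree has a stem of length $1$ ending at a vertex $S$, where $D$ branches off. An edge of length $2$ leads from $S$ to a vertex $R$ with three children. Two of them are the leaves $A$ and $B$. The third, at distance $\eta$ from $R$, is the parent of two leaves $C$ and $C'$, whose pendant edges have length $1$. All leaves have depth $\eta+4$. Define $Q_1$, $Q_2$ and $g$ for $A,B,C,D$ as before. We show that $g>0$ if $\eta$ is large and then $\lambda>0$ is small.

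\subsection{Expansion in the duplication rate}

The conditioning event is invariant under permutations of the lineages within an edge. So the exchangeability argument of Lemma~\ref{lem:marks} still applies. Given the locus tree and the sample, the probability of the locus quartet exceeds that of each other topology by the probability of a coalescence on the internal path. In particular, there is no contribution to $g$ when $a,b,c$ have the same ancestor at $R$.

Two or more duplications have probability $O(\lambda^2)$. We may therefore assume that there is exactly one duplication, that it lies above $R$, and that both its products reach $R$. The ancestors of $a,b,c$ at $R$ are then independent and uniform on these two copies.

Configurations with $b,c$ together and $a$ apart contribute nothing. Pair each configuration having $a,b$ together and $c$ apart with the equally likely one in which $b$ and $c$ trade ancestors. Their contributions have opposite signs, and they cancel in the following cases.
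\begin{itemize}
\item The duplication is below $S$. If the two copies that are together descend from the daughter, they coalesce surely. If they descend from the mother, the coalescent on their internal path is unconditioned.
\item The duplication is in the stem, and $d$ does not descend from the same product as $a$. Then one side of the quartet coalesces surely.
\item The duplication is in the stem, and $a$ and $d$ both descend from the mother. Then the coalescent on the internal path is unconditioned.
\end{itemize}
In the remaining case, the duplication is at some height $s\in(0,1)$ above $S$, and $a$ and $d$ descend from the daughter. Let $\Phi_{ab}(s)$ be the probability that $a$ and $b$ coalesce between $R$ and $S$, given that $b$ descends from the daughter and $c$ from the mother. Define $\Phi_{ac}(s)$ with $b$ and $c$ exchanged. One copy must survive the stem for time $1-s$ and two copies for time $s$, so the density of $s$ is proportional to $e^{-2s}$. Hence, for some $w_\eta>0$,
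\begin{equation}\label{eq:expand}
g=\lambda w_\eta\int_0^1e^{-2s}\big[\Phi_{ab}(s)-\Phi_{ac}(s)\big]\,ds+O(\lambda^2).
\end{equation}

\subsection{The effect of an unsampled lineage}

Suppose that $j$ lineages enter the daughter locus at $R$ and one more enters at $S$. Let $\chi_j>0$ be the unconditioned probability that they have all coalesced by height $s$ above $S$. Given this event, let $\phi_j$ be the probability that two specified lineages among the $j$ coalesce between $R$ and $S$.

\begin{lemma}\label{lem:phi}
For every $s\in(0,1)$, we have $\phi_3<\phi_2$.
\end{lemma}
\begin{proof}
Put $z=e^{-2}$. Let $p_j$ be the probability that $j$ lineages coalesce completely within time $s$. Then $p_2=1-e^{-s}$ and $p_3=1-\frac32e^{-s}+\frac12e^{-3s}$. So
\[
\delta:=1-p_3/p_2=\tfrac12e^{-s}(1+e^{-s})>1/4 .
\]
Three lineages entering at $R$ are still three at $S$ with probability $z^3$. They are two with probability $\frac32(z-z^3)$, and then the specified pair is the one that merged with probability $1/3$. Hence
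\[
\frac{1-\phi_2}{\phi_2}=\frac{zp_3}{(1-z)p_2},\qquad
\frac{1-\phi_3}{\phi_3}=\frac{(z-z^3)p_3+z^3p_4}{(1-z)p_2-\frac12(z-z^3)(p_2-p_3)} .
\]
The second ratio divided by the first is at least $(1-z^2)/(1-\frac12z(1+z)\delta)$. This exceeds $1$, because $\delta>1/4$ and $z<1/7$.
\end{proof}

In the configuration defining $\Phi_{ab}$, the only possible unsampled descendants of the daughter lie in $C$ and $C'$. Unconditionally, the daughter copy at $R$ has such a descendant with probability at most $e^{-2\eta}$. Conditioning on $c$ coming from the mother at most doubles this probability. Indeed, that event requires the mother to have a descendant in $C$, which is independent of the daughter, and it then has probability at least $1/2$. So $|\Phi_{ab}-\phi_2|\le2e^{-2\eta}$.

In the configuration defining $\Phi_{ac}$, the daughter likewise has a descendant in $B$ with probability at most $2e^{-2\eta}$. It does, however, have a descendant in $C$, and therefore has one in $C'$ with probability $e^{-2}$. Before the conditioning, that lineage is still distinct from $c$ at $R$ with probability $e^{-\eta}$. Thus, up to an error of at most $2e^{-2\eta}$,
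\[
\Phi_{ac}=\phi_2-e^{-2}\,\frac{e^{-\eta}\chi_3}{(1-e^{-\eta})\chi_2+e^{-\eta}\chi_3}\,(\phi_2-\phi_3).
\]
It follows that
\[
\Phi_{ab}-\Phi_{ac}\ge e^{-2-\eta}\chi_3(\phi_2-\phi_3)-4e^{-2\eta}.
\]
The function $\chi_3(\phi_2-\phi_3)$ of $s$ is positive by Lemma~\ref{lem:phi}, and it does not depend on $\eta$. So the integral in~\eqref{eq:expand} is positive for large $\eta$. Fix such an $\eta$, and then fix $\lambda>0$ small enough that $g>0$.

\subsection{Final analysis}

Resolve $R$ by an edge of length $f$ to obtain $T=(((A,(C,C')),B),D)$, shortening the two edges below the new one so that all depths stay equal. As $f\to0$, the locus trees can be coupled so that almost surely their shapes eventually agree and their edge lengths converge. For a fixed shape, the quartet probabilities are continuous in the lengths, since the conditioning event has positive probability in the limit. By bounded convergence, $\P[ab|cd]>\P[ac|bd]$ for small $f>0$. By symmetry, the same holds with $C'$ in place of $C$.

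The tree $(((A,B),(C,C')),D)$ differs from $T$ on exactly two quartets. It displays $AB|CD$ and $AB|C'D$ where $T$ displays $AC|BD$ and $AC'|BD$. It therefore has a strictly larger expected score than $T$. Theorem~\ref{thm:joint} follows from the strong law of large numbers.\qed

\section{Concluding remarks}

Under edgewise conditioning, the worst-case sample complexity of ASTRAL-one is $\Psi$, up to the logarithmic factor. The hardest trees have a short edge near the top when losses dominate, and near the leaves when duplications dominate. In the second regime the exponential cost belongs to the method and not to the problem, since copy numbers alone avoid it.

Several questions remain. Our lower bounds use four species, so they contain $\log(1/\epsilon)$ where the upper bounds contain $\log(n/\epsilon)$. The factor $\log n$ is needed for ASTRAL when $\lambda=\mu=0$~\cite{SRM}, but we have not determined the joint dependence on $n$ and $\Delta$. For arbitrary methods, a factor $\Delta$ separates our bounds at criticality, and Theorem~\ref{thm:minimax} does not cover $\mu=0$ or joint conditioning. We have not treated ASTRAL-multi. Finally, the copy-number method relies on constant rates and equal leaf depths, and it weakens as $\lambda+\mu\to0$. It would be useful to have a method that reaches the same rates without these limitations.

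\end{document}
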